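\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Degrees of Lipschitz maps, heat flow and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berdnikov, Guth and Manin proved that if a simply connected closed $n$-manifold is formal but not scalable, then the largest degree of an $L$-Lipschitz self-map lies, up to constants, between $L^n(\log L)^{-\beta}$ and $L^n(\log L)^{-\alpha}$ with $\alpha>0$. We give a short proof. The upper estimate comes from one inequality for the heat flow. One lemma about attaching cells gives both the lower estimate and the cohomological criterion for scalability on which the theorem depends. For a connected sum of at least four copies of $\CC P^2$, the argument improves the upper bound from $L^4(\log L)^{-1/2}$ to $L^4(\log L)^{-1}$.
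\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
How many times can an $L$-Lipschitz map wrap a closed oriented Riemannian $n$-manifold $M$ around itself? Write $D_M(L)$ for the largest degree of such a map. Comparing volumes gives $D_M(L)\le L^n$, and Gromov \cite[2.40]{GrMS} asked when this is the true order of growth. It is for spheres and their products. Berdnikov and Manin \cite{BM} showed that for $\#_k\CC P^2$ it is exactly when $k\le3$.

Their explanation involves two notions. A simply connected finite complex $X$ is \emph{formal} if its algebra of differential forms is quasi-isomorphic to its cohomology algebra. It does not matter whether one works over $\QQ$ or $\RR$, and an equivalent requirement is that for some $p>1$, a self-map of $X$ acts on every $H^k(X;\QQ)$ by $p^k$; see \cite[\S12]{Sul} and \cite{PW}. A formal $X$ is \emph{scalable} if it has either of the following properties, which are equivalent by \cite[Theorem A]{BM}:
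\begin{enumerate}[(S1)]
\item Some algebra homomorphism $H^*(X;\RR)\to\Omega^*_\flat(X)$ takes every class to a closed form representing it.
\item For infinitely many positive integers $q$, there is an $O(q)$-Lipschitz self-map of $X$ acting on every $H^k(X;\RR)$ by $q^k$.
\end{enumerate}
Here $\Omega^*_\flat$ denotes Whitney's flat forms. We need to know only that they compute real cohomology and pull back along Lipschitz maps \cite[\S2]{BM}. The integers in (S2) can be taken logarithmically dense, so a scalable manifold has $D_M(L)\sim L^n$.

\subsection{Main results}
Our purpose is to give a simpler proof of the main theorem of Berdnikov, Guth and Manin, which treats the remaining formal manifolds.

\begin{thmA}[{\cite[Theorem A]{BGM}}]\label{main}
If a closed simply connected Riemannian $n$-manifold $M$ is formal and not scalable, then for large $L$,
\[L^n(\log L)^{-\beta}\lesssim D_M(L)\lesssim L^n(\log L)^{-\alpha},\]
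with exponents $\beta\ge\alpha>0$ determined by the algebra $H^*(M;\RR)$.
\end{thmA}

We obtain the same $\beta$ as \cite{BGM}. For $\#_k\CC P^2$ with $k\ge4$ we get $\beta=4$ and $\alpha=1$, where \cite{BGM} has $\alpha=1/2$.

As in \cite{BGM}, the theorem is a combination of three statements, and we prove all three. Throughout, homomorphisms of algebras preserve the unit and the grading, and an \emph{embedding} is an injective homomorphism.

\begin{thmA}\label{upper}
Let $M'$ and $M$ be closed connected oriented Riemannian $n$-manifolds. If there is no embedding $H^*(M;\RR)\to\Lambda^*\RR^n$, then for $L\ge2$ every $L$-Lipschitz map $f:M'\to M$ has $|\deg f|\lesssim L^n(\log L)^{-\alpha}$, where $\alpha>0$ depends only on $H^*(M;\RR)$.
\end{thmA}

\begin{thmA}\label{lower}
Let $M$ be a closed, simply connected, formal $n$-manifold whose real cohomology is nonzero in exactly $\delta$ positive degrees. Then $D_M(L)\gtrsim L^n(\log L)^{-n(\delta-1)}$ for large $L$.
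\end{thmA}

\begin{thmA}\label{criterion}
Let $M$ be a closed, simply connected, formal $n$-manifold. If $H^*(M;\RR)$ embeds in $\Lambda^*\RR^n$, then $M$ is scalable.
\end{thmA}

Indeed, under the hypotheses of Theorem \ref{main}, Theorem \ref{criterion} rules out an embedding. Theorems \ref{upper} and \ref{lower} then give the two bounds, and comparing them forces $\beta\ge\alpha$.

\subsection{Proof ideas}
The only earlier proof we know occupies Sections 2--5 of \cite{BGM} and uses a different method for each of the three statements. We use one analytic lemma and one geometric lemma.

For Theorem \ref{upper} we keep the plan of \cite{BGM}. Pull back forms representing the cohomology of $M$ and smooth them. At a typical scale they almost satisfy the relations of the cohomology ring, so by real algebraic geometry the top form is small. In \cite{BGM} the errors in the relations are estimated by expanding products into Littlewood--Paley pieces and constructing primitives for the pieces. We present the ring by its multiplication table, so that only products of two forms occur, and we smooth by the heat flow. The error is then given by an exact formula, and its integral over all scales is bounded (Lemma \ref{heat}). The formula is the usual Duhamel identity, which Isett and Oh \cite{IO} used in a similar way to simplify a commutator estimate for the Euler equations. The bound is a relative of the div--curl lemma \cite{CLMS}; compare the proofs by harmonic extension in \cite{LS}.

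The geometric lemma (Lemma \ref{cells}) concerns a self-map whose $\ell$th iterate we wish to make roughly $p^\ell$-Lipschitz. Attaching $k$-cells on which the map has degree $p^k$ costs a factor of $\ell$. Attaching $k$-cells on which it has degree at most $(p-1)^k$ costs nothing. The mechanism is due to \cite[\S3]{BGM}: at each iteration, enlarge the preimages of a cell, and carry controlled homotopies through the induction. The remark that cells of smaller degree cost nothing appears, for another purpose, in \cite[\S7.2]{BGM}. We give a full proof in a homotopy-invariant form, which requires no theory of metrics on CW complexes. Theorem \ref{lower} follows as it does there.

The main new observation is that \emph{the same lemma proves Theorem \ref{criterion}}. An embedding defined over $\QQ$ gives, rationally, a map from a torus to $M$ which is onto in homology; cf.~\cite[Remark 5.2]{BGM}. Multiplication by $p$ on the torus has $p^\ell$-Lipschitz iterates. To get from the torus to $M$ we attach cells only to kill homology. A $k$-cell kills a class of dimension $k-1$, so its degree is $p^{k-1}$, and for large $p$ it costs nothing. An embedding over $\RR$ is reduced to this case by Weil's restriction of scalars.

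This replaces the argument of \cite[\S5]{BGM}, which builds maps on each cell using Manin's shadowing principle, corrects their homology classes, and joins them using the linear homotopies of \cite{BM}. The only quantitative topology we quote is the agreement of the two definitions (S1) and (S2), which \cite{BGM} also uses. Our proof of Theorem \ref{criterion} establishes (S1), and needs for this only the direction (S2)$\Rightarrow$(S1), a weak compactness argument.

\subsection{Structure of the paper}
Section \ref{S:upper} proves Theorem \ref{upper} and can be read on its own. Section \ref{S:lower} contains the geometric lemma, the facts we quote from rational homotopy theory, and the proof of Theorem \ref{lower}. Section \ref{S:criterion} proves Theorem \ref{criterion}. Implied constants may depend on the spaces and on fixed choices, but never on $L$, $f$ or $\ell$.

\section{Upper bounds on degree using the heat flow}\label{S:upper}

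\subsection{Products of closed forms}
Let $P_t=e^{t\Delta}$ act on the coefficients of forms on $\RR^n$. It is convolution with a Gaussian of mass one, whose gradient has $L^1$ norm $O(t^{-1/2})$. So $P_t$ commutes with $d$, does not increase $L^1$ or $L^\infty$ norms, and satisfies
\begin{equation}\label{exact}
\|P_t\,dg\|_1\lesssim t^{-1/2}\|g\|_1.
\end{equation}

\begin{lem}\label{heat}
If $a$ and $b$ are smooth, closed, compactly supported forms on $\RR^n$, then
\[\int_0^\infty\bigl\|P_t(a\wedge b)-P_ta\wedge P_tb\bigr\|_1\,\frac{dt}t\le C(n)\|a\|_2\|b\|_2.\]
\end{lem}

\begin{proof}
Write $a_t=P_ta$ and $b_t=P_tb$. Differentiating $P_{t-s}(a_s\wedge b_s)$ in $s$ gives
\[P_t(a\wedge b)-a_t\wedge b_t=2\sum_{\nu=1}^n\int_0^tP_{t-s}(\partial_\nu a_s\wedge\partial_\nu b_s)\,ds.\]
On closed forms, Cartan's formula reads $\partial_\nu=d\iota_\nu$, where $\iota_\nu$ is contraction with the $\nu$th coordinate vector. Since $\partial_\nu b_s$ is closed,
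\[\partial_\nu a_s\wedge\partial_\nu b_s=d\bigl(\iota_\nu(a_s-a_t)\wedge\partial_\nu b_s\bigr)+\partial_\nu a_t\wedge\partial_\nu b_s.\]
Apply \eqref{exact} to the first term, use Cauchy--Schwarz in space, and substitute $s=\sigma t$. The integral in the lemma is then at most a constant times
\begin{equation}\label{double}
\int_0^1\int_0^\infty\left(\frac{\|a_{\sigma t}-a_t\|_2}{\sqrt{(1-\sigma)t}}+\|\nabla a_t\|_2\right)\|\nabla b_{\sigma t}\|_2\,dt\,d\sigma.
\end{equation}
By Plancherel's theorem, $\int_0^\infty\|\nabla a_t\|_2^2\,dt=\frac12\|a\|_2^2$ and $\int_0^\infty\|\nabla b_{\sigma t}\|_2^2\,dt=\frac1{2\sigma}\|b\|_2^2$. Likewise,
\[\int_0^\infty\|a_{\sigma t}-a_t\|_2^2\,\frac{dt}t=\|a\|_2^2\int_0^\infty(e^{-\sigma t}-e^{-t})^2\,\frac{dt}t\le\|a\|_2^2\log\frac1\sigma,\]
because $0\le e^{-\sigma t}-e^{-t}\le1$ and $\int_0^\infty(e^{-\sigma t}-e^{-t})\,dt/t=\log(1/\sigma)$. So Cauchy--Schwarz in $t$ bounds \eqref{double} by
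\[\|a\|_2\|b\|_2\int_0^1\left(\sqrt{\frac{\log(1/\sigma)}{1-\sigma}}+1\right)\frac{d\sigma}{\sqrt\sigma},\]
and this integral converges.
\end{proof}

\subsection{Relations in cohomology}
Let $M$ be as in Theorem \ref{upper}. Choose a homogeneous basis $u_1,\dots,u_J$ of $H^{>0}(M;\RR)$, with $\deg u_i=k_i$ and with $u_J$ the fundamental class. Write $u_iu_j=\sum_lc_{ij}^lu_l$. For a tuple $\xi\in\prod_i\Lambda^{k_i}\RR^n$, or a tuple of forms of these degrees, put
\[R_{ij}(\xi)=\xi_i\wedge\xi_j-\sum_lc_{ij}^l\xi_l.\]

\begin{lem}\label{loj}
There is an integer $\theta\ge1$, depending only on $H^*(M;\RR)$, such that on any bounded set of tuples, $|\xi_J|^\theta\lesssim\sum_{i,j}|R_{ij}(\xi)|$.
\end{lem}

\begin{proof}
A common zero of the $R_{ij}$ defines a homomorphism $H^*(M;\RR)\to\Lambda^*\RR^n$. Its kernel is a nonzero graded ideal, which contains $u_J$ by Poincar\'e duality. Thus $\xi_J$ vanishes wherever all the $R_{ij}$ do.

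\L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR} says that if $F$ and $G$ are continuous semialgebraic functions on a compact semialgebraic set, and $G$ vanishes wherever $F$ does, then $|G|^\theta\le C|F|$ for some $\theta$ and $C$. This proves the lemma on the set where all $|\xi_i|\le1$. The substitution $\xi_i\mapsto\tau^{k_i}\xi_i$ multiplies $R_{ij}$ by $\tau^{k_i+k_j}$, so the same $\theta$ works on any bounded set.
\end{proof}

\begin{ex}
For $M=\#_k\CC P^2$ with $k\ge4$ we can take $\theta=1$. In the standard basis, $R_{ii}=\xi_i\wedge\xi_i-\xi_J$ and $R_{ij}=\xi_i\wedge\xi_j$ for distinct $i,j\le k$. The wedge product on $\Lambda^2\RR^4$ has signature $(3,3)$, so the quadratic form $x\mapsto(\sum x_i\xi_i)^2$ on $\RR^k$ is not definite. It therefore vanishes on a unit vector $x$, and then $\xi_J=-\sum_{i,j\le k}x_ix_jR_{ij}(\xi)$.
\end{ex}

\subsection{Proof of Theorem \ref{upper}}
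We show that $\alpha=1/\theta$ works. After doubling $L$ we may assume that $f$ is smooth. Choose closed forms $\omega_i$ representing the $u_i$, and forms $\gamma_{ij}$ of degree $k_i+k_j-1$ with $d\gamma_{ij}=R_{ij}(\omega)$.

Cover $M'$ by finitely many oriented coordinate balls whose parametrizations extend to smooth maps $\phi:\RR^n\to M'$, constant outside a compact set. A partition of unity writes $L^{-n}\deg f$ as a fixed finite sum of integrals
\[I=\int_{\RR^n}\psi\,a_J,\qquad\text{where }a_i=L^{-k_i}(f\phi)^*\omega_i\]
and $\psi\ge0$ is a fixed smooth function with compact support. It suffices to prove $|I|^\theta\log L\lesssim1$.

The $a_i$ are closed, uniformly bounded and supported in a fixed ball. Moreover $R_{ij}(a)=dg_{ij}$, where $g_{ij}=L^{-k_i-k_j}(f\phi)^*\gamma_{ij}$ has $\|g_{ij}\|_1\lesssim L^{-1}$. Since
\[R_{ij}(P_ta)=P_t\,dg_{ij}+\bigl(P_ta_i\wedge P_ta_j-P_t(a_i\wedge a_j)\bigr),\]
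the bound \eqref{exact} and Lemma \ref{heat} give
\begin{equation}\label{total}
\int_{L^{-2}}^1\|R_{ij}(P_ta)\|_1\,\frac{dt}t\lesssim L^{-1}\int_{L^{-2}}^1t^{-3/2}\,dt+1\lesssim1.
\end{equation}

On the other hand, $P_t$ is self-adjoint and $\|P_t\psi-\psi\|_1\le t\|\Delta\psi\|_1$, so $I=\int\psi\,P_ta_J+O(t)$. Use H\"older's inequality, and then apply Lemma \ref{loj} to the bounded tuple $P_ta$ at each point. For $t\le1$ this yields
\[|I|^\theta\lesssim t+\int\psi\,|P_ta_J|^\theta\lesssim t+\sum_{i,j}\|R_{ij}(P_ta)\|_1.\]
Integrating against $dt/t$ over $[L^{-2},1]$ and using \eqref{total}, we get $|I|^\theta\log L\lesssim1$. \qed

\section{Construction of efficient self-maps}\label{S:lower}

\subsection{The defect of a self-map}
Our polyhedra are compact and connected, with piecewise Euclidean path metrics. PL maps between them are Lipschitz. Any map between them is homotopic to a PL map, relative to any subpolyhedron on which it is already PL. Every finite connected CW complex is homotopy equivalent to a polyhedron, and every closed connected Riemannian manifold is bilipschitz to one. Fix an integer $p\ge2$.

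\begin{defn}
Let $c\ge0$. A PL self-map $r$ of a polyhedron $W$ has \emph{defect at most $c$} if for $\ell\ge0$ there are maps $r_\ell:W\to W$ and homotopies $F_\ell:W\times[0,1]\to W$ from $r_\ell\circ r$ to $r_{\ell+1}$, such that $r_0$ is PL and homotopic to the identity and
\[\Lip r_\ell,\ \Lip F_\ell\lesssim(\ell+1)^cp^\ell.\]
In particular, $r_\ell$ is homotopic to the iterate $r^\ell$.
\end{defn}

This property is homotopy invariant. Indeed, let $u:W\to W'$ and $v:W'\to W$ be PL homotopy inverses, and let $r'\simeq urv$ be PL. Put $r'_\ell=ur_\ell v$. A fixed PL homotopy $vr'\simeq rv$, followed by $F_\ell$, gives homotopies
\[r'_\ell r'=ur_\ell vr'\simeq ur_\ell rv\simeq ur_{\ell+1}v=r'_{\ell+1}\]
of the required size. We may therefore speak of the defect of any self-map of a finite connected CW complex.

\begin{ex}\label{torus}
Let $A_{N,j}$ be the torus $T^N=\RR^N/\ZZ^N$ with a cone attached along the union of its $j$-dimensional coordinate subtori. Multiplication by $p$ preserves this union, so it extends conically to a PL self-map $r$ of $A_{N,j}$. The iterate $r^\ell$ is the conical extension of multiplication by $p^\ell$, and hence is $O(p^\ell)$-Lipschitz. Taking $r_\ell=r^\ell$ and stationary homotopies, we see that $r$ has defect $0$. The same holds for a wedge of copies of $A_{N,j}$ joined at their cone points.

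We use two cases. The space $A_{k,k-1}$ is homotopy equivalent to $S^k$, and $r$ has degree $p^k$. The space $A_{N,1}$ is simply connected and has the homology of $T^N$ in degrees $k\ge2$, where $r$ acts by $p^k$.
\end{ex}

\subsection{Attaching cells}
We will twice use the following standard fact about a cell $e$.
\begin{itemize}
\item[($*$)] If $f,f':(e,\partial e)\to(Y,W)$ are homotopic as maps of pairs, then $f$ is homotopic rel $\partial e$ to the map obtained from $f'$ by inserting the track of $\partial e$ in a thin collar. This collar is mapped into $W$.
\end{itemize}

\begin{lem}\label{cells}
Let $W'$ be obtained from a simply connected finite complex $W$ by attaching finitely many $k$-cells, $k\ge2$. Let $r$ be a self-map of $(W',W)$ which acts on $H_k(W',W)$ as multiplication by an integer $m$, where $1\le m\le p^k$. Suppose that $r|_W$ has defect at most $c$. Then:
\begin{enumerate}[(a)]
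\item $r$ has defect at most $c+1$;
\item if $m\le(p-1)^k$, then $r$ has defect at most $c$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the two cases together by setting
\[(q,c',\epsi_\ell)=\Bigl(p,\,c+1,\,\frac1{\ell+2}\Bigr)\text{ in (a)},\qquad(q,c',\epsi_\ell)=\Bigl(p-1,\,c,\,\frac1p\Bigr)\text{ in (b)}.\]
Let $\mu_\ell=(\ell+1)^cp^\ell$ and $\lambda_\ell=(\ell+1)^{c'}p^\ell$. In both cases $m\le q^k$, $\epsi_\ell\le\frac12$, and
\begin{equation}\label{recursion}
\frac{q\lambda_\ell}{1-\epsi_\ell}\le\lambda_{\ell+1},\qquad\frac{\mu_\ell}{\epsi_\ell}\le\lambda_{\ell+1}.
\end{equation}

\emph{Step 1: a normal form for $r$.}
By homotopy invariance, we may assume that $W$ is a polyhedron, that the cells are cubes $e=[0,1]^k$, and that the attaching maps are PL. Replace $W$ by $W\times[0,1]^k$ and each attaching map by its graph. Now $W'$ is a polyhedron in which each cube $e$ is embedded. We may also assume that $r|_W$ is PL.

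Cut each $e$ into $q^k$ equal cubes and select $m$ of them. For a selected cube $Q$, let $sQ$ be the concentric cube scaled by $s$, and call $\frac12Q$ a \emph{core}. We claim that after a homotopy rel $W$, the map $r$ is PL, sends each core in $e$ homothetically onto $e$, and sends the rest of $e$ into $W$.

Some continuous map $e\to W'$ has this shape, because the complement of the open cores retracts onto the union of their boundaries and some arcs joining them, and $W$ is connected. This map and $r|_e$ both represent $m[e]$ in $H_k(W',W)$. By the relative Hurewicz theorem they are homotopic as maps of pairs. The claim follows from ($*$) and PL approximation, within $W$, on the complement of the cores.

\emph{Step 2: extending the homotopies.}
We are given $r_\ell$ and $F_\ell$ on $W$, with Lipschitz constants $O(\mu_\ell)$. Extend $r_0$ to a PL self-map of $W'$ homotopic to the identity. We will extend the other $r_\ell$ inductively so that on each Euclidean cube $e$,
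\begin{equation}\label{induction}
\Lip(r_\ell|_e)\le C_0\lambda_\ell,
\end{equation}
where $C_0$ is a large constant for which this holds when $\ell=0$.

Assume \eqref{induction} for $\ell$. On each core, $r_\ell\circ r$ is $2qC_0\lambda_\ell$-Lipschitz. On the rest of $e$ it involves only $r_\ell|_W$, so it is locally $O(\mu_\ell)$-Lipschitz. Fix a collar $U$ of $\partial e$ which misses the cores, and a Lipschitz retraction
\[e\times[0,1]\to(e\times\{0\})\cup(\partial e\times[0,1])\]
which preserves $U\times[0,1]$ and is the projection to $e\times\{0\}$ elsewhere. Follow it by $r_\ell\circ r$ on the bottom and by $F_\ell$ on the sides. This extends $F_\ell$ over $e$, as a homotopy from $r_\ell\circ r$ to a map $G$ that agrees with $r_{\ell+1}$ on $\partial e$. Both the homotopy and $G$ are locally $2qC_0\lambda_\ell$-Lipschitz over the cores and locally $C_1\mu_\ell$-Lipschitz elsewhere, with $C_1$ independent of $\ell$ and $C_0$.

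\emph{Step 3: enlarging the cores.}
For $0<s\le\frac12$, define $\Theta_s:e\to e$ to be the identity outside the selected cubes. Identify each selected $Q$ with the unit ball of the sup norm $|\cdot|$, and there put
\[\Theta_s(x)=\begin{cases}\dfrac{x}{2(1-s)},&|x|\le1-s,\\[2ex]\Bigl(1-\dfrac{1-|x|}{2s}\Bigr)\dfrac{x}{|x|},&1-s\le|x|\le1.\end{cases}\]
Thus $\Theta_s$ fixes $\partial Q$, takes $(1-s)Q$ onto the core, and takes the remaining shell onto the complement of the core in $Q$. Also $\Theta_{1/2}$ is the identity. The derivative of $(x,s)\mapsto\Theta_s(x)$ is $O(1)$ on $(1-s)Q$ and $O(1/s)$ on the shell.

Set $r_{\ell+1}|_e=G\circ\Theta_{\epsi_\ell}$. Since $e$ is convex, the local bounds give
\[\Lip(r_{\ell+1}|_e)\le\max\Bigl\{\frac{qC_0\lambda_\ell}{1-\epsi_\ell},\ \frac{C_2\mu_\ell}{\epsi_\ell}\Bigr\},\]
with $C_2$ independent of $\ell$ and $C_0$. If $C_0\ge C_2$, then \eqref{recursion} gives \eqref{induction} for $\ell+1$. By the same bounds, the homotopy $G\circ\Theta_s$, with $s$ running linearly from $\frac12$ to $\epsi_\ell$, is $O(\lambda_{\ell+1})$-Lipschitz. It is stationary on $\partial e$, and we extend it to be stationary on $W$. Appending it to the homotopy of Step 2 gives a homotopy from $r_\ell\circ r$ to $r_{\ell+1}$ on $W'$. These maps and homotopies are $O(\lambda_\ell)$-Lipschitz over $W$ and over each cube, and hence over $W'$.
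\end{proof}

\subsection{Formal spaces}
We quote four facts from rational homotopy theory. None of them involves a metric.
\begin{enumerate}[(R1)]
\item Let $A\subset Y$ be simply connected CW complexes, with $H_j(Y,A;\QQ)=0$ for $j<k$, where $k\ge2$. Then the Hurewicz map $\pi_k(Y,A)\otimes\QQ\to H_k(Y,A;\QQ)$ is an isomorphism. This is the relative Hurewicz theorem for the rationalized pair.
\item Let $A$ be a simply connected polyhedron, and let $Y$ be a simply connected rational space of finite type with minimal model $\mathcal M$. Homotopy classes of maps $A\to Y$ correspond naturally to homotopy classes of homomorphisms from $\mathcal M$ to the differential algebra of rational piecewise polynomial forms on $A$ \cite{Sul,FHT}.
\item Let $B$ be a finite-dimensional graded-commutative $\QQ$-algebra with $B^0=\QQ$ and $B^1=0$. Then $(B,0)$ has a minimal model $\ph_B:\mathcal M_B\to B$ with a one-parameter group of automorphisms $\rho_t$, $t\in\QQ^\times$, of positive weights, such that $\ph_B\rho_t=t^k\ph_B$ in degree $k$. This is the bigraded model of \cite[\S3]{HS}. We write $Y_B$ for the corresponding rational space, and $\rho_t$ also for the corresponding self-maps. A simply connected finite complex with rational cohomology $B$ is formal exactly when its rationalization is $Y_B$.
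\item If two simply connected finite complexes $X$ and $Z$ have rationalization $Y_B$, then there are maps $u:X\to Z$ and $v:Z\to X$ and an integer $t_0\ge1$ such that $vu$ acts on every $H^k(X;\QQ)$ by $t_0^k$ \cite[Theorem B]{PW}.
\end{enumerate}

\begin{prop}\label{build}
Let $X$ be a formal simply connected polyhedron with rationalization $Y$. Let $r$ be a self-map of defect $0$ of a simply connected polyhedron $A$, and let $g:A\to Y$ satisfy $gr\simeq\rho_pg$. Using the mapping cylinder of $g$, regard $\rho_p$ as a self-map of $(Y,A)$ extending $r$.

Suppose that $\rho_p$ acts on each nonzero $H_k(Y,A;\QQ)$ by an integer $m_k\in[1,p^k]$, and that $m_k>(p-1)^k$ for at most $c$ of these $k$. Then there is an integer $t_0\ge1$ such that for every $\ell\ge1$, some $O(\ell^cp^\ell)$-Lipschitz self-map of $X$ acts on every $H^k(X;\QQ)$ by $(t_0p^\ell)^k$.
\end{prop}

\begin{proof}
Let $k\ge2$ be the least degree, if any, with $H_k(Y,A;\QQ)\ne0$. By (R1), choose $x_i\in\pi_k(Y,A)$ which give a basis of this space. The elements $(\rho_p)_*x_i-m_kx_i$ are torsion, so after replacing the $x_i$ by multiples they vanish. Form $A'$ by attaching cells $e_i$ to $A$ along the $\partial x_i$, and map $e_i$ to $Y$ by $x_i$. Passing to a mapping cylinder, we may assume $A\subset A'\subset Y$.

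Since $(\rho_p)_*x_i=m_kx_i$, we can use ($*$) to homotope $\rho_p$ rel $A$ so that it preserves $A'$ and multiplies each $[e_i]$ by $m_k$. Lemma \ref{cells} now applies to $(A',A)$. By the exact sequence of the triple, $H_j(Y,A';\QQ)$ vanishes for $j\le k$ and is equivariantly isomorphic to $H_j(Y,A;\QQ)$ for $j>k$. So we can repeat the step with $A'$ in place of $A$.

After finitely many steps we reach a simply connected finite complex $Z\subset Y$ with $H_*(Y,Z;\QQ)=0$, on which $\rho_p$ restricts to a self-map of defect at most $c$. We may replace $Z$ by a polyhedron. The associated maps $r_\ell$ act on $H^k(Z;\QQ)$ by $p^{k\ell}$. Take the maps $u$ and $v$ of (R4) to be PL. Then the maps $v\circ r_\ell\circ u$ are as required.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Take $p=2$. Let $Y$ be the rationalization of $M$, and let $k$ be the least positive degree with $H_k(Y;\QQ)\ne0$. Then $\pi_k(Y)\cong H_k(Y;\QQ)$. Let $A$ be a wedge of copies of $A_{k,k-1}\simeq S^k$, and let $g:A\to Y$ represent a basis of this space. Both $r$ and $\rho_2$ multiply $\pi_k$ by $2^k$, so $gr\simeq\rho_2g$. The group $H_j(Y,A;\QQ)$ is zero for $j\le k$ and is $H_j(Y;\QQ)$ for $j>k$. Thus Proposition \ref{build} applies with $m_j=2^j$ and $c=\delta-1$.

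We obtain $C\ell^{\delta-1}2^\ell$-Lipschitz self-maps of $M$ of degree at least $2^{n\ell}$. Given a large $L$, take the largest $\ell$ with $C\ell^{\delta-1}2^\ell\le L$. Then $\ell\lesssim\log L$, and maximality gives $2^\ell\gtrsim L(\log L)^{-(\delta-1)}$. \qed

\section{The criterion for scalability}\label{S:criterion}

\subsection{Rational embeddings}
We first prove Theorem \ref{criterion} for embeddings defined over $\QQ$. For later use, we allow any polyhedron and an exterior algebra of any dimension.

\begin{prop}\label{rational}
A formal simply connected polyhedron $X$ whose rational cohomology embeds in some $\Lambda^*\QQ^N$ is scalable.
\end{prop}

\begin{proof}
Write $B=H^*(X;\QQ)\subset\Lambda^*\QQ^N$ and $Y=Y_B$. Take $p=N+2$, and let $A=A_{N,1}$ and $r$ be as in Example \ref{torus}. Elements of $B$ are constant forms on $T^N$. Those of positive degree have degree at least $2$, so they vanish on the coordinate circles and extend by zero over the cone. This defines a homomorphism $h$ from $B$ to the closed rational piecewise polynomial forms on $A$. (We allow rational subdivisions, so that forms pull back along $r$.) In degree $k$ we have $r^*h=p^kh$, and therefore
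\[r^*h\ph_B=h\ph_B\rho_p.\]
By (R2), $h\ph_B$ defines a map $g:A\to Y$ with $gr\simeq\rho_pg$.

On rational cohomology, $g|_{T^N}$ induces the inclusion $B\subset\Lambda^*\QQ^N$. Hence $g$ is onto in rational homology, and the boundary map
\[H_k(Y,A;\QQ)\to H_{k-1}(A;\QQ)\]
is injective. It follows that $H_k(Y,A;\QQ)$ vanishes for $k>N+1$, and that $\rho_p$ acts on it by $m_k=p^{k-1}$. For $k\le N+1$, Bernoulli's inequality gives
\[(p-1)^k\ge p^{k-1}(p-k)\ge p^{k-1}.\]
So Proposition \ref{build} applies with $c=0$, and its conclusion is (S2).
\end{proof}

\subsection{Real embeddings}
A real embedding need not be accompanied by a rational one \cite[Remark 5.2]{BGM}. The next lemma gets around this by enlarging the algebra.

\begin{lem}\label{descent}
Let $H$ be a graded-commutative $\QQ$-algebra with $H^0=\QQ$ and $H^1=0$, such that $H\otimes\RR$ embeds in $\Lambda^*\RR^n$. Then for some $N$ there are a graded subalgebra $B\subset\Lambda^*\QQ^N$ with $B^1=0$ and homomorphisms
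\[\pi:B\to H,\qquad\eta:H\otimes\RR\to B\otimes\RR\]
such that $(\pi\otimes\RR)\circ\eta$ is the identity.
\end{lem}

\begin{proof}
The condition that a linear map be an embedding is expressed by polynomial equations and inequalities with rational coefficients. By the Tarski--Seidenberg principle \cite[Ch.~5]{BCR}, such a system has a solution in real algebraic numbers if it has a real one. So there is an embedding $h:H\otimes K\to\Lambda^*K^n$ for some number field $K\subset\RR$.

Let $E\supset K$ be a Galois closure, $\Gamma=\Gal(E/\QQ)$, and $\Sigma$ the set of field embeddings $K\to E$. Put $N=n|\Sigma|$. Applying $\sigma\in\Sigma$ to the coefficients of $h$ gives an embedding $h^\sigma:H\otimes E\to\Lambda^*E^n$. Consider the $E$-algebra homomorphisms
\[H\otimes E\xleftarrow{\ \text{multiply}\ }\bigotimes_{\sigma\in\Sigma}(H\otimes E)\xrightarrow{\ \bigotimes h^\sigma\ }\bigotimes_{\sigma\in\Sigma}\Lambda^*E^n=\Lambda^*E^N,\]
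where the products over $\Sigma$ are graded tensor products over $E$. The right arrow is injective. Let $\gamma\in\Gamma$ act on the scalars in all three algebras, and in the tensor products also move the factor indexed by $\sigma$ to position $\gamma\sigma$, with the usual signs. These are semilinear actions by ring automorphisms. The left arrow is equivariant by graded commutativity. The right arrow is equivariant because $\gamma(h^\sigma(x))=h^{\gamma\sigma}(x)$ for $x\in H$.

Galois descent says that $V^\Gamma\otimes_\QQ E=V$ for any $E$-vector space $V$ with a semilinear $\Gamma$-action \cite[AG.14]{Borel}. In particular, the invariants of $\Lambda^*E^N$ form the exterior algebra on $(E^N)^\Gamma\cong\QQ^N$. Let $B$ consist of the invariants of the middle algebra. Then $B^1=0$, and the two arrows restrict to a homomorphism $\pi:B\to H$ and an embedding $B\to\Lambda^*\QQ^N$.

Finally, the middle algebra is $B\otimes E$, so its $\Gal(E/K)$-invariants are $B\otimes K$. These contain the copy of $H\otimes K$ in the factor indexed by the inclusion $K\subset E$. The resulting homomorphism $H\otimes K\to B\otimes K$ is a right inverse to $\pi\otimes K$. Extend its scalars to $\RR$ to obtain $\eta$.
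\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Lemma \ref{descent} to $H=H^*(M;\QQ)$. Since $M$ is formal, $\pi$ is induced by a map $M\to Y_B$: lift $\pi\ph_B$ through the quasi-isomorphism $\ph_H:\mathcal M_H\to H$ and use (R2). By (R1), we can kill $H_*(Y_B,M;\QQ)$ one degree at a time by attaching finitely many cells to $M$. This produces a simply connected polyhedron $X$ with rationalization $Y_B$, and a Lipschitz map $j:M\to X$ inducing $\pi$.

By Proposition \ref{rational}, $X$ is scalable. Let $\chi:B\otimes\RR\to\Omega^*_\flat(X)$ be as in (S1). The homomorphism
\[H^*(M;\RR)\xrightarrow{\ \eta\ }B\otimes\RR\xrightarrow{\ \chi\ }\Omega^*_\flat(X)\xrightarrow{\ j^*\ }\Omega^*_\flat(M)\]
takes each class $x$ to a closed form representing $\pi\eta(x)=x$. Thus $M$ satisfies (S1). This proves Theorem \ref{criterion}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
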